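\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[fleqn]{amsmath}
\usepackage{hyperref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\bf A sharp area inequality for the vectorial binary Darboux transformation
of the first negative AKNS flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how far, in the $L^1$ norm, the vectorial binary Darboux transformation of the
first negative flow of the focusing NLS hierarchy can move a solution. For any smooth seed $f_0$
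and any invertible $n\times n$ spectral matrix, the new solution $f$ is globally regular once it is
defined at one point, and $\int|f-f_0|\,dt\le n\,(\pi+2\int|f_0|\,dt)$ on every interval.
Both constants are optimal. An optimal inequality of the same kind holds in the other independent
variable. We find all $n$-soliton solutions of maximal area $n\pi$, and prove that the area of an
$n$-soliton solution is at least $\log\log n$, up to an additive constant. The last result rests on a
Littlewood-type inequality for Blaschke products.
\end{abstract}

\section{Introduction}
This work is concerned with the system
\begin{equation}
   a_t=(f^\ast f)_x\,,\qquad f_{xt}+2a\,f=0\,, \label{pde}
\end{equation}
for a real function $a$ and a complex function $f$ of real variables $x,t$, where $^\ast$ is complex
conjugation. It is the focusing reduction of the first negative AKNS flow, and the integrable sector of the PDE
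$(f_{xt}/f)_t+2(f^\ast f)_x=0$ studied in \cite{MH22}. It is also a form of the sharp line
Maxwell-Bloch equations, in which $f$ is the envelope of a light pulse. We call
$\int|f|\,dt$ the \emph{area} of $f$. A single soliton has area $\pi$, whatever its amplitude and
velocity.\footnote{In optics one integrates $2f$ and speaks of a $2\pi$ pulse. The classical area
theorem \cite{McH69,Lamb71} concerns the signed integral of a real pulse. It gives no upper bound on
$\int|f|\,dt$ if $f$ is complex or changes sign.}

The main result of M\"uller-Hoissen \cite{MH22} is a vectorial binary Darboux transformation for
(\ref{pde}). It produces a new solution from a seed and an $n\times n$ matrix $\Gamma$, provided that
$\Gamma$ satisfies a spectrum condition and that a certain matrix $\Omega$ is invertible.
M\"uller-Hoissen and Ye \cite[Corollary 2.2]{MHY26} have removed the spectrum condition. Their formula
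holds wherever $\Omega$ is invertible, and they examine regularity for particular families.

Some information on the size of the new solution is available. For compositions of elementary
transformations, regularity and the amplitude bound $|f-f_0|\le\sum_j|\re\gamma_j|$, with $\gamma_j$ the
eigenvalues of $\Gamma$, are familiar consequences of the dressing method (see \cite{TU00}, and
\cite{Li24} for the regularity of Maxwell-Bloch multi-solitons). Sobolev estimates for the addition of
solitons are given in \cite{KT20}, with constants that depend on $n$ and on the range of the eigenvalues.
For the area, the Riccati equation of one elementary step gives $\|f\|_1\le\pi+3\|f_0\|_1$, and iteration gives
\begin{equation}
   \|f\|_1\le \tfrac{\pi}{2}(3^n-1)+3^n\,\|f_0\|_1\,. \label{iter}
\end{equation}
We are not aware of an earlier bound that improves on (\ref{iter}) and is independent of $\Gamma$.
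Here we prove
\[
   \|f\|_1\le n\pi+(2n+1)\,\|f_0\|_1\,,
\]
for all data of \cite{MH22} and all focusing data of \cite{MHY26}, and we show that this is optimal for
every $n$ and every value of $\|f_0\|_1$. The proof treats all $n$ steps at once, so it depends on the
\emph{vectorial} form of the transformation. It has a linear precursor in control theory, where the
$L^1$ norm of an impulse response is bounded by twice the sum of the Hankel singular values
\cite{BD87,GCP88}.

In the opposite direction, Klaus and Shaw \cite{KS03} showed that the area determines the number of
Zakharov-Shabat eigenvalues of a positive single-lobe potential. We show that the area bounds the number
of solitons in every pure multi-soliton solution, with no assumption on shape or phase. For this we adapt
the solution of Littlewood's $L^1$ problem by McGehee, Pigno and Smith \cite{MPS81} (the problem was solved
independently by Konyagin \cite{Kon81}).

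Section~\ref{sec:pde} collects elementary facts about (\ref{pde}). Section~\ref{sec:main} states the results
and constructs nearly extremal solutions. The remaining proofs are in Section~\ref{sec:der}, and
Section~\ref{sec:concl} lists some open questions.

\section{Some elementary properties of the system}
\label{sec:pde}
In terms of
\[
  J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
  A=\begin{pmatrix}a&f_x\\ f_x^\ast&-a\end{pmatrix},\qquad
  Q=\begin{pmatrix}0&-f\\ f^\ast&0\end{pmatrix},
\]
(\ref{pde}) reads
\begin{equation}
   A_t=[A,Q]\,,\qquad Q_x=\tfrac12[A,J]\,. \label{zc}
\end{equation}
We write $^\dagger$ for the Hermitian conjugate and $\|\cdot\|$ for the operator norm of a matrix.
Since $Q^\dagger=-Q$, the function $\rho:=\|A\|=(a^2+|f_x|^2)^{1/2}$ does not depend on $t$. Where $\rho>0$,
the matrix $S:=A/\rho$ represents a point on the unit sphere, the Bloch vector. Then $\int\|S_x\|\,dx$ is the
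length of its path. This is the counterpart of the area in the $x$-direction.

\begin{proposition}
\label{prop:goursat}
Let $\varphi(t)$ be a smooth function and $A^0(x)$ a smooth traceless Hermitian $2\times2$ matrix function on
$\mathbb{R}$. Then (\ref{pde}) has a smooth solution on $\mathbb{R}^2$ with $f(0,t)=\varphi(t)$ and $A(x,0)=A^0(x)$.
\end{proposition}
\begin{proof}
For $u\in C[-L,L]$, solve $A_t=[A,Q]$, $A|_{t=0}=A^0(x)$, with $u$ in place of $f$ in $Q$, and set
$F(x,u)=A_{12}\in C[-L,L]$. The evolution is by unitary conjugation, so $F$ has Lipschitz constant
$2L\|A^0(x)\|$ in $u$. Hence $f_x=F(x,f)$, $f|_{x=0}=\varphi$, has a unique solution for all $x$. It is smooth in $x$,
since $F$ is smooth. Smoothness in $t$ follows by alternate use of $f=\varphi+\int_0^xA_{12}\,dx$ and $A_t=[A,Q]$.
By uniqueness we can let $L\to\infty$.
\end{proof}

\section{The area inequality and soliton solutions}
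\label{sec:main}
Let $a_0,f_0$ be a smooth solution of (\ref{pde}) on $\mathbb{R}^2$, with associated matrices $A_0,Q_0,S_0$.
Let $\Gamma$ be an invertible constant $n\times n$ matrix. We combine the two column vectors of \cite{MH22}
into an $n\times2$ matrix $\eta=(\eta_1,\eta_2)$ and set $\zeta=\Gamma^{-1}\eta$. The equations of the Darboux
transformation are then
\begin{align}
  &\eta_x=\zeta A_0\,,\qquad \eta_t=-\tfrac12\Gamma\eta J+\eta\,Q_0\,, \label{lin}\\
  &\Gamma\Omega+\Omega\Gamma^\dagger=\eta\eta^\dagger\,, \label{lyap}\\
  &\Omega_x=\zeta A_0\zeta^\dagger\,,\qquad \Omega_t=-\tfrac12\eta J\eta^\dagger\,. \label{dOmega}
\end{align}
The values of $\eta$ and of a Hermitian $\Omega$ at one point can be chosen freely, subject to (\ref{lyap}).
Indeed, (\ref{lin}) is compatible by (\ref{zc}), both cross derivatives in (\ref{dOmega}) equal
$-\frac12(\zeta A_0J\eta^\dagger+\eta JA_0\zeta^\dagger)$, and the two sides of (\ref{lyap}) have the same derivatives.
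Under the spectrum condition $\mathrm{spec}(\Gamma)\cap\mathrm{spec}(-\Gamma^\dagger)=\emptyset$ of \cite{MH22},
(\ref{lyap}) has only one solution, which therefore satisfies (\ref{dOmega}). We do not assume this condition.
Our main result is the following. Its proof is given in Section~\ref{subsec:proof}.

\begin{theorem}
\label{thm:main}
Let $\eta$ and $\Omega=\Omega^\dagger$ solve (\ref{lin})--(\ref{dOmega}), and let $\Omega$ be invertible at one point.
\begin{itemize}
\item[(i)] $\Omega$ is invertible on all of $\mathbb{R}^2$, and
\begin{equation}
   a=a_0-(\eta_1^\dagger\Omega^{-1}\eta_1)_x\,,\qquad f=f_0-\eta_1^\dagger\Omega^{-1}\eta_2 \label{new}
\end{equation}
is a smooth solution of (\ref{pde}), with the same $\rho$ as the seed.
\item[(ii)] For every $x$ and every interval $\cI\subseteq\mathbb{R}$,
\begin{equation}
   \int_\cI|f-f_0|\,dt\le n\pi+2n\int_\cI|f_0|\,dt\,. \label{area}
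\end{equation}
\item[(iii)] For every $t$ and every interval $\cI$ on which $\rho>0$,
\begin{equation}
   \int_\cI\|S_x\|\,dx\le 2n\pi+(2n+1)\int_\cI\|S_{0x}\|\,dx\,. \label{length}
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}
\label{thm:opt}
Let $\cI=\mathbb{R}$, and fix $n$ and a finite value of the integral on the right hand side of (\ref{area}).
Then the supremum of the left hand side, over all seeds and all Darboux data, equals the right hand side.
The same holds for (\ref{length}), and for the consequence $\|f\|_1\le n\pi+(2n+1)\|f_0\|_1$ of (\ref{area}).
\end{theorem}

\begin{remark}
That (\ref{new}) is a solution where $\Omega$ is invertible is the result of \cite{MH22,MHY26}.
The $t$-part of (\ref{lin}) is the focusing Zakharov-Shabat system, and by Proposition~\ref{prop:goursat} its
potential is an arbitrary smooth function. Hence (\ref{area}), and Theorem~\ref{thm:sol} below, also apply
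to the focusing NLS and complex mKdV equations, with $t$ as the space variable.
\end{remark}

\subsection{Some properties of the Lyapunov equation}
This subsection is algebraic. We call $(\Gamma,\eta,\Omega)$ \emph{admissible} if $\Omega$ is an invertible Hermitian
solution of (\ref{lyap}), and then set
\[
    M=\eta^\dagger\Omega^{-1}\eta\,.
\]
We call $\Gamma$ \emph{generic} if the $2n$ numbers $\gamma_j,-\gamma_j^\ast$ are distinct. For any invertible $C$, the substitution
\begin{equation}
   (\Gamma,\eta,\Omega)\mapsto(C\Gamma C^{-1},\,C\eta,\,C\Omega C^\dagger) \label{gauge}
\end{equation}
preserves admissibility and $M$. So a generic $\Gamma$ can be taken diagonal. With $r_j$ the rows of $\eta$, we then have
$\Omega_{jk}=r_jr_k^\dagger/(\gamma_j+\gamma_k^\ast)$, and $M$ is unchanged if the rows are rescaled.
The next proposition is the usual factorization into elementary steps (cf.\ \cite{TU00}), in the form we need.

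\begin{proposition}
\label{prop:elim}
Let $\Gamma$ be diagonal and generic, and let all $r_j\neq0$. Then $\Omega$ is invertible and
\begin{equation}
  M=2\re(\gamma_1)\,P+M'\,,\qquad P:=\frac{r_1^\dagger r_1}{r_1r_1^\dagger}\,, \label{elim}
\end{equation}
where $M'$ belongs to the eigenvalues $\gamma_2,\ldots,\gamma_n$ and the rows
\begin{equation}
   r_j'=r_j\,(I_2-P+c_jP)\,,\qquad c_j:=\frac{\gamma_j-\gamma_1}{\gamma_j+\gamma_1^\ast}\,. \label{rows}
\end{equation}
If one pair $(\gamma_k,\,r_k=(p,q))$ is replaced by its \emph{reflection} $(-\gamma_k^\ast,\,(q^\ast,-p^\ast))$, then
$M$ changes to $M-2\re(\gamma_k)I_2$.
\end{proposition}
\begin{proof}
We have $\Omega_{11}\neq0$ and $r_j'=r_j-\Omega_{j1}\Omega_{11}^{-1}r_1\neq0$. The identity
\[
  c_jc_k^\ast-1=-\frac{(\gamma_1+\gamma_1^\ast)(\gamma_j+\gamma_k^\ast)}{(\gamma_j+\gamma_1^\ast)(\gamma_1+\gamma_k^\ast)}
\]
shows that the Schur complement of $\Omega_{11}$ has the entries $r_j'r_k'^\dagger/(\gamma_j+\gamma_k^\ast)$. Invertibility
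follows by induction, and (\ref{elim}) by block inversion. For the last claim we may take $k=1$. Reflection replaces
$P$ by $I_2-P$ and $c_j$ by $c_j^{-1}$, hence $r_j'$ by $c_j^{-1}r_j'$. So $M'$ is unchanged, and the first term in
(\ref{elim}) becomes $-2\re(\gamma_1)(I_2-P)$.
\end{proof}

Complex conjugation of (\ref{lin}) shows that the reflected row solves (\ref{lin}) with the reflected eigenvalue.
A reflection therefore does not change the solution (\ref{new}).

\begin{proposition}
\label{prop:dense}
Every admissible triple is a limit of admissible triples with generic $\Gamma$. Moreover,
\begin{equation}
    \|M-\tfrac12(\tr M)\,I_2\|\le\sum_{j=1}^n|\re\gamma_j|\,. \label{amp}
\end{equation}
\end{proposition}
\begin{proof}
For fixed $\Omega$, the solutions of (\ref{lyap}) are $\Gamma=(\ii H+\frac12\eta\eta^\dagger)\Omega^{-1}$, with arbitrary
$\eta$ and $H=H^\dagger$. Non-generic $\Gamma$ correspond to zeros of the discriminant of $\det(z-\Gamma)\det(z+\Gamma^\dagger)$,
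which is a polynomial in the real coordinates of $(H,\eta)$. For density, it thus suffices to find one generic example.
By (\ref{gauge}) we may assume $\Omega=\diag(\epsilon_j)$, $\epsilon_j=\pm1$. Choose non-zero rows $r_j$, and let $\Gamma\Omega$
be lower triangular, with entries $r_jr_k^\dagger$ below the diagonal and $\frac12r_jr_j^\dagger+\ii\,\epsilon_j\,j$ on it.
The eigenvalues $\frac12\epsilon_jr_jr_j^\dagger+\ii j$ are then generic.

By continuity, it is enough to prove (\ref{amp}) for generic diagonal $\Gamma$. The rows are non-zero, since $\Omega$ is
invertible. Reflections change neither side of (\ref{amp}), so we may assume $\re\gamma_j>0$. Then repeated use of
(\ref{elim}) shows that $M\ge0$ and $\tr M=2\sum_j\re\gamma_j$, which implies (\ref{amp}).
\end{proof}

\subsection{Zero seed solutions}
For $f_0=0$ and $a_0=-1/2$, the solutions of (\ref{lin}) are
\[
  \eta_1=e^{-\frac12(\Gamma^{-1}x+\Gamma t)}v\,,\qquad \eta_2=e^{\frac12(\Gamma^{-1}x+\Gamma t)}w\,.
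\]
We call (\ref{new}) an \emph{$n$-soliton solution} if all $\re\gamma_j>0$ and both $v$ and $w$ are cyclic vectors of $\Gamma$.
Jordan blocks are allowed. For diagonal $\Gamma$, the second condition says that the $\gamma_j$ are distinct and
$v_jw_j\neq0$, so that no soliton is lost. Under the spectrum condition, the first condition can be arranged by
reflections.\footnote{For a Jordan block, approximate it by diagonalizable matrices and use continuity.}

\begin{theorem}
\label{thm:sol}
For an $n$-soliton solution and any $x$, the area $\cA=\int_{\mathbb{R}}|f(x,t)|\,dt$ satisfies
\begin{equation}
   \operatorname{arcosh}\Big(1+\frac{\log_2n}{400}\Big)\le\cA\le n\pi\,. \label{two}
\end{equation}
We have $\cA=n\pi$ if and only if, after a transformation (\ref{gauge}),
\begin{itemize}
\item[(a)] $\Gamma=\diag(\kappa_1+\ii\omega,\ldots,\kappa_n+\ii\omega)$, with $0<\kappa_1<\cdots<\kappa_n$ and real $\omega$,
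\item[(b)] the $n$ numbers $(-1)^j\eta_{1j}^\ast\eta_{2j}$, evaluated at $(x,0)$, have the same argument.
\end{itemize}
\end{theorem}

The upper bound is a special case of (\ref{area}). The other claims are proved in Sections~\ref{subsec:eq} and
\ref{subsec:low}. In particular, a multi-soliton solution of area $\cA$ contains at most $2^{400(\cosh\cA-1)}$ solitons.
The lower bound cannot be raised beyond order $\log n$, as the following example shows.

\begin{example}
\label{ex:comb}
Let $\gamma_j=1+\ii j\nu$, $v_j=w_j=1$ and $x=0$, with $n$ fixed and $\nu\to\infty$. Then
$\Omega=\cosh(t)\,(I_n+O(\nu^{-1}))$ uniformly in $t$, so that
\[
   f=-\sech(t)\Big(\sum_{j=1}^ne^{\ii j\nu t}+O(\nu^{-1})\Big)\,,\qquad
   \cA\to\frac12\int_0^{2\pi}\Big|\sum_{j=1}^ne^{\ii j\theta}\Big|\,d\theta=\frac4\pi\log n+O(1)\,.
\]
\end{example}

\subsection{Solutions with a pulse train background}
\label{subsec:opt}
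Here we prove the part of Theorem~\ref{thm:opt} that concerns the area. Let $f_0(0,t)=\varphi(t)$ be real, and let
$\Gamma$ be diagonal with distinct positive eigenvalues. On the line $x=0$, take $r_j$ proportional to
$(\sin\vartheta_j,\cos\vartheta_j)$. Then (\ref{lin}) gives
\begin{equation}
    \dot\vartheta_j=-\gamma_j\sin\vartheta_j\cos\vartheta_j+\varphi\,, \label{angle}
\end{equation}
and $f-f_0=-m_\Gamma(\vartheta)$. Here $m_\Gamma:=M_{12}$ is a continuous function of the angles, and
$|m_\Gamma|\le\sum_j\gamma_j$ by (\ref{amp}). For $0<\delta<\pi/2$, let
\[
   E_\Gamma(\delta)=\int_0^\infty|m_\Gamma(\vartheta(t))|\,dt\,,\qquad\mbox{where}\quad
   \tan\vartheta_j(t)=e^{-\gamma_jt}\tan\delta\,.
\]
This is the solution of (\ref{angle}) with $\varphi=0$ and $\vartheta_j(0)=\delta$.

\begin{proposition}
\label{prop:resp}
Given $\varepsilon>0$ and finitely many values of $\delta$, there is a $\Gamma$ such that $E_\Gamma(\delta)>2n\delta-\varepsilon$
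for all of them.
\end{proposition}
\begin{proof}
For $n=1$ we have $m_\Gamma=-2\dot\vartheta_1$ and $E_\Gamma=2\delta$. For $n>1$, fix $\Gamma'=\diag(\gamma_2,\ldots,\gamma_n)$
and let $\gamma_1\to\infty$. By (\ref{elim}), $m_\Gamma=-2\dot\vartheta_1+M'_{12}$, where $|M'_{12}|\le\tr\Gamma'$.
For fixed $t>0$ we have $\dot\vartheta_1\to0$, $P\to\diag(0,1)$ and $c_j\to-1$. Hence $r_j'\to r_jJ$ and
$m_\Gamma\to-m_{\Gamma'}$. Splitting the integral at $\tau>0$ and using Fatou's lemma, we obtain
\[
  \liminf_{\gamma_1\to\infty}E_\Gamma(\delta)\ge2\delta-\tau\tr\Gamma'+\int_\tau^\infty|m_{\Gamma'}|\,dt\,.
\]
As $\tau\to0$, the right hand side tends to $2\delta+E_{\Gamma'}(\delta)$. The claim follows by induction.
\end{proof}

Let $\cA_0>0$ be the prescribed area of the seed. Choose $N$ with $\delta:=\cA_0/N<\pi/2$, choose $\delta_0<\pi/2$ close to $\pi/2$,
and take $\Gamma$ from Proposition~\ref{prop:resp} for these two values. Start with $\vartheta_j(0)=\delta_0$. We let $\varphi$
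consist of $N$ smooth non-negative pulses in $t>0$, each of area $\delta$, with a long pause before and after each.

If the first pause is long enough, it contributes more than $2n\delta_0-\varepsilon$ to $\int|f-f_0|\,dt$, and it leaves
all $\vartheta_j$ as close to $0$ as we wish. By (\ref{angle}), a sufficiently short pulse then takes all $\vartheta_j$ as close to
$\delta$ as we wish. By continuous dependence on initial values, the next pause, if long enough, contributes more than
$2n\delta-\varepsilon$, and it returns the angles close to $0$. After $N$ pulses,
\[
    \int|f-f_0|\,dt>2n\delta_0+2n\cA_0-(N+1)\varepsilon\,.
\]
A seed with this profile exists by Proposition~\ref{prop:goursat}. Letting $\varepsilon\to0$ and $\delta_0\to\pi/2$ proves that
(\ref{area}) is optimal. If $\cA_0=0$, only the first pause is needed. Finally, $f_0=0$ in the pauses, and $f-f_0$ is bounded
during the short pulses. So the pulses add $\cA_0-o(1)$ to $\|f\|_1$, and the bound for $\|f\|_1$ is optimal too.

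\section{Derivation of the inequalities}
\label{sec:der}

\subsection{An almost monotone quantity}
\begin{proposition}
\label{prop:key}
Let all $\re\gamma_j>0$ and let $k$ be a continuous function on an interval $\cI$. Suppose that
\[
   \eta_{1t}=-\tfrac12\Gamma\eta_1+k^\ast\eta_2\,,\qquad\eta_{2t}=\tfrac12\Gamma\eta_2-k\,\eta_1\,,
\]
and that the solution $\Omega$ of (\ref{lyap}) is invertible on $\cI$. Then
\[
   \int_\cI|\eta_1^\dagger\Omega^{-1}\eta_2|\,dt\le n\pi+2n\int_\cI|k|\,dt\,.
\]
\end{proposition}
\begin{proof}
The inverse of the map $X\mapsto\Gamma X+X\Gamma^\dagger$ is
$\mathcal{L}(C)=\int_0^\infty e^{-s\Gamma}Ce^{-s\Gamma^\dagger}ds$. Set
\[
   X=\mathcal{L}(\eta_1\eta_1^\dagger)\,,\qquad Y=\mathcal{L}(\eta_2\eta_2^\dagger)\,,\qquad
   Z=\mathcal{L}(\eta_2\eta_1^\dagger)\,.
\]
Then $X,Y\ge0$ and $\Omega=X+Y>0$. The Cauchy-Schwarz inequality gives
\begin{equation}
    |u^\dagger Zu|^2\le(u^\dagger Xu)(u^\dagger Yu) \label{cs}
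\end{equation}
for every vector $u$. The equations for $\eta$ imply
\[
   X_t=-\tfrac12\eta_1\eta_1^\dagger+W\,,\qquad Y_t=\tfrac12\eta_2\eta_2^\dagger-W\,,\qquad W:=k^\ast Z+kZ^\dagger\,.
\]
At a given $t$, choose a basis $u_j$ with $u_j^\dagger\Omega u_l=\delta_{jl}$ and $Yu_j=y_j\Omega u_j$. Then $0\le y_j\le1$.
With $\alpha_j=u_j^\dagger\eta_1$ and $\beta_j=u_j^\dagger\eta_2$, we have
$\eta_1^\dagger\Omega^{-1}\eta_2=\sum_j\alpha_j^\ast\beta_j$. If $h$ is analytic near $[0,1]$, then
\begin{equation}
   \frac{d}{dt}\tr h(\Omega^{-1}Y)=\sum_jh'(y_j)\,d_j\,,\qquad d_j:=u_j^\dagger(Y_t-y_j\Omega_t)u_j\,. \label{trace}
\end{equation}
This needs no differentiability of the individual $y_j$ or $u_j$. Since $Y_t-y_j\Omega_t=(1-y_j)Y_t-y_jX_t$,
the arithmetic-geometric mean inequality and (\ref{cs}) yield
\begin{equation}
  d_j=\tfrac12\big((1-y_j)|\beta_j|^2+y_j|\alpha_j|^2\big)-u_j^\dagger Wu_j
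   \ge\sqrt{y_j(1-y_j)}\,\big(|\alpha_j\beta_j|-2|k|\big)\,. \label{dj}
\end{equation}
For $\varepsilon>0$, take $h(y)=\int_0^y(s(1-s)+\varepsilon)^{-1/2}ds$, so that $0\le h\le\pi$ on $[0,1]$. Let
$w_\varepsilon(y)=\sqrt{y(1-y)}\,h'(y)$, which lies in $[0,1]$. Then
\[
   \Big|\sum_jw_\varepsilon(y_j)\,\alpha_j^\ast\beta_j\Big|\le\frac{d}{dt}\tr h(\Omega^{-1}Y)+2n|k|\,.
\]
The left hand side is the continuous function $|\eta_1^\dagger w_\varepsilon(\Omega^{-1}Y)\Omega^{-1}\eta_2|$. Its integral is
therefore at most $n\pi+2n\int_\cI|k|\,dt$. If $y_j=0$, then $u_j^\dagger Yu_j=0$, which forces $\beta_j=0$. Likewise, $y_j=1$ forces
$\alpha_j=0$. So the left hand side tends to $|\eta_1^\dagger\Omega^{-1}\eta_2|$ as $\varepsilon\to0$, and Fatou's lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{subsec:proof}
\paragraph{Regularity.} Where $\Omega$ is invertible, $(\Gamma^{-1},\zeta,\Omega)$ is also admissible. Set
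$\tilde M=\zeta^\dagger\Omega^{-1}\zeta$. By (\ref{dOmega}),
\[
   (\log|\det\Omega|)_t=-\tfrac12\tr(JM)\,,\qquad(\log|\det\Omega|)_x=\tr(A_0\tilde M)\,.
\]
Since $J$ and $A_0$ are traceless, (\ref{amp}) bounds the moduli of these derivatives by $\sum_j|\re\gamma_j|$ and
$2\rho\sum_j|\re\gamma_j^{-1}|$. Hence $\det\Omega$ cannot reach zero along any line segment.

\paragraph{The Darboux matrix.} We use the transfer function form of the Darboux matrix (cf.\ \cite{Sakh94}),
\[
    T(z)=I_2-\xi\,(z+\Gamma)^{-1}\eta\,,\qquad\xi:=\eta^\dagger\Omega^{-1}\,.
\]
The matrix $Q$ belonging to (\ref{new}) is $Q_0+\frac12[J,M]$. From (\ref{lin})--(\ref{dOmega}) we get
$\xi_t=\frac12J\xi\Gamma-Q\xi$, and consequently
\begin{equation}
    T_t=-(\tfrac12zJ+Q)\,T+T\,(\tfrac12zJ+Q_0)\,. \label{Tt}
\end{equation}
Let $U=T(0)=I_2-\xi\zeta$ and $\chi=\zeta^\dagger\Omega^{-1}$. Then (\ref{lyap}) gives $U^\dagger\xi=-\chi\Gamma$, which implies
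$U^\dagger U=I_2$. Furthermore, $\xi_x=UA_0\chi$ and $\zeta_x=\Gamma^{-1}\zeta A_0$. It follows that
\begin{equation}
   A:=A_0-M_x=UA_0U^\dagger\,,\qquad U^\dagger U_x=[\tilde M,A_0]\,. \label{Ux}
\end{equation}
So $A$ is traceless and Hermitian, with $\|A\|=\rho$, $A_{11}=a$ and $A_{12}=f_x$. Finally, (\ref{Tt}) at $z=0$ gives
$A_t=[A,Q]$. This proves (i).

\paragraph{Reduction to the right half-plane.} It suffices to prove (ii) and (iii) on compact intervals. At one point,
approximate $(\Gamma,\eta,\Omega)$ as in Proposition~\ref{prop:dense}, and solve (\ref{lin}) and (\ref{dOmega}) with these
initial values. The solutions converge locally uniformly, together with their derivatives, and so do $f$ and $A$.
Hence we may assume that $\Gamma$ is generic and diagonal. Reflections do not change $a$ and $f$, so we may also assume
that all $\re\gamma_j>0$. Now (ii) is Proposition~\ref{prop:key} with $k=f_0$.

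\paragraph{The $x$-direction.} Fix $t$. Solve $g_x=\frac12S_{0x}S_0\,g$, with a unitary initial value such that
$S_0=-gJg^\dagger$ at one point. Since $S_0^2=I_2$, the matrices $S_0$ and $S_{0x}$ anticommute. Therefore $g$ stays unitary,
$S_0=-gJg^\dagger$ holds throughout, and
\[
   g^\dagger g_x=\begin{pmatrix}0&-k\\k^\ast&0\end{pmatrix},\qquad|k|=\tfrac12\|S_{0x}\|\,.
\]
The matrix $\hat\zeta=\zeta g$ satisfies $\hat\zeta_x=-\rho\,\Gamma^{-1}\hat\zeta J+\hat\zeta\,g^\dagger g_x$, and
$(\Gamma^{-1},\hat\zeta,\Omega)$ is admissible. Let $m=\hat\zeta_1^\dagger\Omega^{-1}\hat\zeta_2=(g^\dagger\tilde Mg)_{12}$.
Proposition~\ref{prop:key}, in the variable $2\int\rho\,dx$, gives
\[
    \int_\cI2\rho\,|m|\,dx\le n\pi+n\int_\cI\|S_{0x}\|\,dx\,.
\]
By (\ref{Ux}),
\begin{equation}
   U^\dagger S_xU=S_{0x}+\rho\,[[\tilde M,S_0],S_0]\,, \label{Sx}
\end{equation}
and the last term has norm $4\rho|m|$. This proves (iii). \hfill$\qed$

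\paragraph{Optimality of (\ref{length}).} Take $\varphi$ from Section~\ref{subsec:opt}, now as a function of $x$. Define a
rotation matrix $g$ by the above formula for $g^\dagger g_x$, with $k=\varphi$, and use Proposition~\ref{prop:goursat} with
$A^0=-\frac12gJg^\dagger$. Then $\rho=1/2$ and $\|S_{0x}\|=2\varphi$ on $t=0$. The pair $(\Gamma^{-1},\hat\zeta)$ obeys the
equation that $(\Gamma,\eta)$ obeyed in Section~\ref{subsec:opt}. By (\ref{Sx}), $\|S_x\|=2|m|$ in the pauses, and
$\|S_x\|\ge2\varphi-2|m|$ during the pulses. So $\int\|S_x\|\,dx$ comes arbitrarily close to
$2n\pi+(2n+1)\int2\varphi\,dx$. This completes the proof of Theorem~\ref{thm:opt}. \hfill$\qed$

\subsection{Solitons of maximal area}
\label{subsec:eq}
Consider an $n$-soliton solution, at fixed $x$. Since $v$ and $w$ are cyclic, $X$ and $Y$ are positive definite, and so
$0<y_j<1$. We may thus take $h(y)=2\arcsin\sqrt y$ in (\ref{trace}). By (\ref{dj}), the function $\Theta=\tr h(\Omega^{-1}Y)$ satisfies
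\begin{equation}
   \Theta_t\ge\sum_j|\alpha_j\beta_j|\ge|f|\,,\qquad\Theta_t>0\,. \label{Theta}
\end{equation}
Apply (\ref{gauge}) with $C=e^{-\Gamma t/2}$. Then $\eta_2$ and $Y$ are constant, while $\eta_1$ and $X$ tend to zero as
$t\to+\infty$. Hence $\Theta\to n\pi$. Using $C=e^{\Gamma t/2}$ instead, we see that $\Theta\to0$ as $t\to-\infty$. So
$\cA=n\pi$ if and only if $\Theta_t=|f|$ for all $t$.

We keep the first choice of $C$, and arrange $Y=I_n$ by a further constant transformation. Let $R=X^{1/2}$. Then
$Ru_j=\sqrt{(1-y_j)/y_j}\;u_j$, and
\[
  \eta_{1t}=-\Gamma\eta_1\,,\qquad\Gamma+\Gamma^\dagger=\eta_2\eta_2^\dagger\,,\qquad
  -X_t=\Gamma R^2+R^2\Gamma^\dagger=\eta_1\eta_1^\dagger\,.
\]
Equality holds in both of the first two inequalities in (\ref{Theta}) exactly when
$\sqrt{y_j}\,\alpha_j=e^{-\ii\psi}\sqrt{1-y_j}\,\beta_j$ for all $j$, with a common real $\psi$. This means
\begin{equation}
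    \eta_1=e^{-\ii\psi}R\,\eta_2\,. \label{eqcond}
\end{equation}

\paragraph{Necessity of (a) and (b).} Let (\ref{eqcond}) hold for all $t$. Since $f=-e^{\ii\psi}\Theta_t\neq0$, we can take $\psi$
smooth. Write $\Gamma R=G+\ii D$, with Hermitian $G$ and $D$. Then
\[
   \eta_1\eta_1^\dagger=GR+RG+\ii[D,R]\,,\qquad R\,\eta_2\eta_2^\dagger R=GR+RG-\ii[D,R]\,.
\]
By (\ref{eqcond}) these agree, so $[D,R]=0$. Now $R_tR+RR_t=-(GR+RG)$, hence $R_t=-G$. Differentiating (\ref{eqcond}) gives
\begin{equation}
    (D-\psi_tR)\,\eta_2=0\,. \label{Dcond}
\end{equation}
Next we show that $\eta_2$ is a cyclic vector of $R$ for some $t$. By Rellich's theorem \cite[Chapter II, \S6]{Kato},
the real-analytic Hermitian family $X(t)$ has analytic eigenvalues $\mu_j$ and analytic orthonormal eigenvectors $e_j$.
Each $\mu_j$ is positive and tends to zero, so $\mu_{jt}=-|e_j^\dagger\eta_1|^2$ vanishes only on a discrete set.
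For $j\neq l$,
\[
    (\mu_l-\mu_j)\,e_j^\dagger e_{lt}=e_j^\dagger X_te_l=-(e_j^\dagger\eta_1)(e_l^\dagger\eta_1)^\ast\,.
\]
Outside a discrete set, the $\mu_j$ are therefore distinct and all $e_j^\dagger\eta_1\neq0$. By (\ref{eqcond}), $\eta_2$ is then cyclic for $R$.

Fix such a $t$ and set $\omega=\psi_t$. As $D-\omega R$ commutes with $R$, (\ref{Dcond}) implies $D=\omega R$.
Thus $\Gamma-\ii\omega=GR^{-1}$ is similar to a Hermitian matrix. Since $\Gamma$ has a cyclic vector, its eigenvalues are
distinct, and (a) follows.

Now diagonalize $\Gamma$ by (\ref{gauge}), and put $\Lambda=CRC^\dagger>0$ and $\kappa=\diag(\kappa_j)$. Then
$\kappa\Lambda=CGC^\dagger$ is Hermitian, so $\Lambda$ is diagonal, and (\ref{eqcond}) becomes
\begin{equation}
    \eta_1=e^{-\ii\psi}\Lambda Y^{-1}\eta_2\,. \label{eqcond2}
\end{equation}
Here $Y_{jl}=\eta_{2j}\eta_{2l}^\ast/(\kappa_j+\kappa_l)$. The partial fraction expansion
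\[
  \prod_l\frac{z-\kappa_l}{z+\kappa_l}=1-\sum_l\frac{b_l}{z+\kappa_l}\,,\qquad
  b_j=2\kappa_j\prod_{l\neq j}\frac{\kappa_j+\kappa_l}{\kappa_j-\kappa_l}\,,
\]
evaluated at $z=\kappa_j$, shows that $(Y^{-1}\eta_2)_j=b_j/\eta_{2j}^\ast$. The $b_j$ alternate in sign. So (\ref{eqcond2})
holds, with some positive diagonal $\Lambda$ and some real $\psi$, exactly when the numbers
$(-1)^j\eta_{1j}^\ast\eta_{2j}$ have the same argument. Given (a), this condition does not depend on $t$. This proves (b).

\paragraph{Sufficiency.} If (a) and (b) hold, then (\ref{eqcond2}) holds for every $t$. Since
$\kappa Y^{-1}+Y^{-1}\kappa=Y^{-1}\eta_2\eta_2^\dagger Y^{-1}$, the matrix $\Lambda Y^{-1}\Lambda$ solves the Lyapunov
equation for $X$, and so equals $X$. In the normalization $Y=I_n$ this says $\Lambda=R$, and we recover (\ref{eqcond}).
\hfill$\qed$

\begin{remark}
For the zero seed, $(\Gamma^{-1},\zeta)$ leads to the same $X$ and $Y$ as $(\Gamma,\eta)$. By (\ref{Sx}), the same function
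$\Theta$ therefore also satisfies $\|S_x\|\le2\Theta_x$. Hence $\int(2|f|\,dt+\|S_x\|\,dx)\le2n\pi$ along every curve on which $x$
and $t$ are non-decreasing. For real $f$, write $2a=-\cos u$, $2f_x=\sin u$ and $2f=u_t$. We conclude that an $n$-soliton
solution of the sine-Gordon equation $u_{xt}=\sin u$ has total variation at most $2n\pi$ along every such curve.
\end{remark}

\subsection{The lower bound}
\label{subsec:low}
For $\re\gamma_j>0$, consider the Blaschke product
\begin{equation}
    B(z)=\prod_{j=1}^n\frac{z-\gamma_j^\ast}{z+\gamma_j}=1+\int_0^\infty K(s)\,e^{-zs}ds\,,\qquad\re z\ge0\,. \label{B}
\end{equation}
The lower bound in (\ref{two}) follows from Propositions~\ref{prop:wiener} and \ref{prop:blaschke}.

\begin{proposition}
\label{prop:wiener}
For an $n$-soliton solution, $\|K\|_1\le\cosh\cA-1$.
\end{proposition}
\begin{proof}
Let $z$ be imaginary. $T(z)$ is invariant under (\ref{gauge}). With $C=e^{-\Gamma t/2}$, we find that $T$ tends to a diagonal
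matrix as $t\to+\infty$, whose second entry is
\[
  1-\eta_2^\dagger Y^{-1}(z+\Gamma)^{-1}\eta_2=\frac{\det(z+\Gamma-\eta_2\eta_2^\dagger Y^{-1})}{\det(z+\Gamma)}
  =\frac{\det(z-Y\Gamma^\dagger Y^{-1})}{\det(z+\Gamma)}=B(z)\,.
\]
In the same way, $T\to\diag(B,1)$ as $t\to-\infty$. By (\ref{Tt}), the second column $(p,q)^T$ of
$e^{zJt/2}Te^{-zJt/2}$ satisfies $p_t=fe^{zt}q$ and $q_t=-f^\ast e^{-zt}p$. It runs from $(0,1)^T$ to $(0,B)^T$. Iteration gives
\[
  B(z)=1+\sum_{l\ge1}(-1)^l\int_{t_1<\cdots<t_{2l}}\;\prod_{i=1}^lf(t_{2i-1})f^\ast(t_{2i})\,
       e^{-z(t_{2i}-t_{2i-1})}\,dt_1\cdots dt_{2l}\,.
\]
The $l$-th term is the Fourier transform of a measure of total variation at most $\cA^{2l}/(2l)!$. The claim follows from the
uniqueness of Fourier transforms.
\end{proof}

The next proposition is a weighted version of the inequality in \cite{MPS81}. The test function in its proof is theirs.
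We write $\hat F(\lambda)=\int F(s)e^{-\ii\lambda s}ds$.

\begin{proposition}
\label{prop:mps}
Let $F\in L^1\cap L^2(\mathbb{R})$, $-\infty=\lambda_0<\lambda_1<\cdots<\lambda_N$ and $E_j=(\lambda_{j-1},\lambda_j]$.
If $\int_{E_j}|\hat F|\,d\lambda\le4^jc$ for all $j$, with some $c>0$, then
\[
    \sum_{j=1}^N4^{-j}\int_{E_j}|\hat F|^2d\lambda\le24\,c\,\|F\|_1\,.
\]
\end{proposition}
\begin{proof}
By scaling, let $c=1$. Set $p_j=2^{-j}\|\hat F\|_{L^2(E_j)}$ and
$g_j(s)=4^{-j}\int_{E_j}\hat F(\lambda)^\ast e^{-\ii\lambda s}d\lambda$. Then
\[
    |g_j|\le1\,,\qquad\int Fg_j\,ds=p_j^2\,,\qquad\|g_j\|_2=\sqrt{2\pi}\,2^{-j}p_j\,.
\]
Let $h_j$ be the function in the Hardy space $H^2$ of the upper half-plane with $\re h_j=|g_j|$ on $\mathbb{R}$, so that
$\|h_j\|_2=\sqrt2\,\|g_j\|_2$. With $\varepsilon=1/6$, define $G_0=0$ and $G_j=G_{j-1}e^{-\varepsilon h_j}+g_j$.
Since $12e^{-\varepsilon y}+y\le12$ for $0\le y\le1$, induction gives $|G_j|\le12$. Moreover,
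\[
    G_N=\sum_jg_j+\sum_jg_j\,(e^{-\varepsilon H_j}-1)\,,\qquad H_j:=\sum_{l>j}h_l\,.
\]
As $\re H_j\ge0$ in the upper half-plane, $|e^{-\varepsilon H_j}-1|\le\varepsilon|H_j|$ there. So $e^{-\varepsilon H_j}-1\in H^2$, and it is a
superposition of functions $e^{\ii\mu s}$ with $\mu>0$. Hence
\[
  g_j\,(e^{-\varepsilon H_j}-1)=\int_{-\infty}^{\lambda_j}q_j(\lambda)e^{-\ii\lambda s}d\lambda\,,\qquad
  \|q_j\|_2\le\sqrt2\,\varepsilon\sum_{l>j}2^{-l}p_l\,.
\]
Using Plancherel's theorem and $\|\hat F\|_{L^2(-\infty,\lambda_j]}\le\sum_{i\le j}2^ip_i$, we obtain
\[
  \Big|\int FG_N\,ds-\sum_jp_j^2\Big|\le\sqrt2\,\varepsilon\sum_{i<l}(l-i)\,2^{i-l}p_ip_l
  \le2\sqrt2\,\varepsilon\sum_jp_j^2\le\tfrac12\sum_jp_j^2\,.
\]
Therefore $\frac12\sum_jp_j^2\le12\,\|F\|_1$.
\end{proof}

\begin{proposition}
\label{prop:blaschke}
For every Blaschke product (\ref{B}), $\|K\|_1\ge(\log_2n)/400$.
\end{proposition}
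\begin{proof}
For $y>0$, let $F_y(s)=-sK(s)e^{-ys}$ for $s>0$, and $F_y(s)=0$ otherwise. Then
\begin{equation}
   \hat F_y(\lambda)=B'(y+\ii\lambda)\,,\qquad\int_0^\infty\|F_y\|_1\,dy=\|K\|_1\,. \label{Fy}
\end{equation}
Let $\phi(\lambda)=\int_{-\infty}^\lambda|B'(\ii\mu)|\,d\mu$. This is the angle through which $B$ turns on the part of the
imaginary axis below $\ii\lambda$. It increases strictly from $0$ to $2\pi n$. We need two estimates.

First, let $V(\lambda)=\int_{-\infty}^\lambda\int_0^\infty|B'(y+\ii\mu)|^2dy\,d\mu$. By Green's formula, $V(\lambda)$ is the integral of
$\frac12\mathrm{Im}(B^\ast dB)$ over the boundary of this quadrant. There is no contribution from infinity, since $B'=O(|z|^{-2})$.
The imaginary axis contributes $\frac12\phi(\lambda)$. The horizontal ray contributes at most
$\frac12\int_0^\infty|B'(y+\ii\lambda)|\,dy$ in modulus. By (\ref{Fy}),
\begin{equation}
    |V(\lambda)-\tfrac12\phi(\lambda)|\le\tfrac12\|K\|_1\,. \label{V}
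\end{equation}

Second, $|B'(y+\ii\mu)|\le1/(2y)$ by the Schwarz-Pick lemma. Also, $B'$ is bounded and analytic in the right half-plane, so
$|B'|$ is at most the Poisson integral of $\phi'$. Split $\phi'$ at $\lambda$. The Poisson integral of the lower part has total
mass $\phi(\lambda)$. The upper part has mass at most $2\pi n$, so at $\mu=\lambda-r$ its Poisson integral is at most $2ny/r^2$. Hence
\begin{equation}
   \int_{-\infty}^\lambda|\hat F_y|\,d\mu\le\phi(\lambda)+\int_0^\infty\min\Big(\frac1{2y},\frac{2ny}{r^2}\Big)dr
   =\phi(\lambda)+2\sqrt n\,, \label{l1}
\end{equation}
uniformly in $y$.

Now let $N=\lfloor1+\frac14\log_2n\rfloor$. Since $4^N\sqrt n\le4n<2\pi n$, we can define $\lambda_j$ by
$\phi(\lambda_j)=4^j\sqrt n$, $j=1,\ldots,N$. By (\ref{l1}), Proposition~\ref{prop:mps} applies to each $F_y$, with
$c=\frac32\sqrt n$. We integrate the result over $y$, and use (\ref{Fy}) and (\ref{V}):
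\[
  36\sqrt n\,\|K\|_1\ge\sum_{j=1}^N4^{-j}\big(V(\lambda_j)-V(\lambda_{j-1})\big)\ge\tfrac38N\sqrt n-\tfrac13\|K\|_1\,.
\]
Thus $\|K\|_1\ge9N/872>N/100$, and $N>\frac14\log_2n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:sol}.

\section{Conclusion}
\label{sec:concl}
We have shown that the vectorial binary Darboux transformation of (\ref{pde}) is globally regular if $\Omega$ is invertible
at a single point, and we have found its exact worst-case effect on the area and on the length of the Bloch path.
The bounds are linear in $n$ and do not involve the spectral matrix. In particular, (\ref{area}) gives a lower bound for the
size of any spectral matrix that connects two given solutions.

We have not determined the order of the smallest area of an $n$-soliton solution. By Theorem~\ref{thm:sol} and
Example~\ref{ex:comb}, it lies between $\log\log n-O(1)$ and $\frac4\pi\log n+O(1)$. We expect that the loss is in
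Proposition~\ref{prop:wiener}, and that $\log n$ is the true order. This would be a nonlinear version of Littlewood's
problem.

The reflection in Proposition~\ref{prop:elim} is special to $2\times2$ linear systems. For the matrix versions of (\ref{pde})
in \cite{MH22,MHY26}, with eigenvalues in both half-planes, the optimal constants remain to be found.

\end{document}
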